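\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\mfd}{{\mathfrak d}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sP}{{\mathsf P}}
\newcommand{\sQ}{{\mathsf Q}}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rea}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
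\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A stability criterion for truncated water waves equations and applications to the high-order spectral method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The high-order spectral method for gravity water waves replaces the equations by their Taylor polynomial of some order $M$. We show that, for every $M\geq2$, this truncation creates a first order term of Kelvin-Helmholtz type and makes the Cauchy problem ill-posed. On an open set of smooth data, which contains arbitrarily small ones and is dense if $M\leq4$, a generic datum admits no solution in Sobolev spaces of high enough order. This proves the ill-posedness conjectured by Ambrose, Bona and Nicholls. We then transpose the stability criterion of Lannes for two-fluid interfaces. For a wave of size $\eps$, gravity controls the spurious term up to frequencies of order $\eps^{-M}$. If the surface elevation is filtered at a frequency $K$ below this threshold, the Fourier-Galerkin method is stable, with constants independent of $M$ and $K$. This extends to all orders the justification obtained by Duch\^ene and Melinand for $M=2$. It also proves that, for small smooth waves, the filtered method converges when $M$ grows like $\log K$, whereas at a fixed order it generically diverges on the above open set.
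\end{abstract}

\section{Introduction}

\subsection{General setting and overview of the results}

Many numerical simulations of ocean waves start from the formulation of Zakharov \cite{Zakharov} and Craig-Sulem \cite{CS}. It is a system for the surface elevation $\zeta$ and the trace $\psi$ of the velocity potential, and its nonlinearity is analytic near the rest state. Keeping the terms of degree at most $M$ gives a polynomial system, called here (WW$_M$), that can be evaluated with fast Fourier transforms. Its discretization is the \emph{high-order spectral method} \cite{DY,West,CS}. We refer to \cite{Schaffer} for a comparison of its variants and to \cite{Ducrozet} for a code in current use.

The full equations are locally well-posed in Sobolev spaces \cite{Wu1,Wu2,Lannes05,ABZ}. For the truncated ones, two facts have long been observed.
\begin{enumerate}
\item[$\sharp1$] If the grid is refined at a fixed order $M$, the highest modes grow and the computation breaks down.
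\item[$\sharp2$] If a low-pass filter is applied, the method is stable and very accurate.
\end{enumerate}
Ambrose, Bona and Nicholls \cite{ABN} proposed to explain $\sharp1$ by the ill-posedness of the truncated equations, and gave analytical and numerical evidence for $M=2,3$. Liu and Ambrose \cite{LA} showed that the quadratic model is well-posed if a strong enough dispersion is added. The closest work to ours is due to Duch\^ene and Melinand \cite{DM}. For $M=2$, they identified the destabilizing term, and they proved that the model becomes well-posed and approximates water waves when a regularizing operator is applied to $\zeta$ in the nonlinear terms. They left two questions open: to prove the ill-posedness of the model itself, and to extend their justification to any order. To our knowledge, ill-posedness has not been proved for any $M$, and no stability or convergence theorem in finite regularity is available for $M\geq3$. We answer both questions here.

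\medbreak

The idea comes from the work of Lannes \cite{Lannes13} on two-fluid interfaces, where a similar pair of facts is met. Those equations are ill-posed without surface tension, and yet the observed waves hardly feel it. Lannes gathers in one \emph{instability operator} the three relevant effects: gravity, a destabilizing first order term due to the shear, and capillarity. Gravity controls the shear at low frequencies and capillarity controls it at high frequencies. His stability criterion states that these two ranges overlap. The destabilizing term is then kept inside the symmetrizer instead of being treated as a source.

There is no shear in (WW$_M$), but the truncation plays its role, as a formal computation shows. Let $\lambda$ be the principal symbol of the Dirichlet-Neumann operator and $B$ the vertical velocity at the surface. Transport apart, the first order part of the second variation of the kinetic energy is the perfect square $\lambda\abs{\psi'-B\zeta'}^2$. Truncation replaces $\lambda$, $\lambda B$, $\lambda B^2$ by Taylor polynomials $p_0$, $p_1$, $p_2$, and the square becomes
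$$
p_0\Big\vert\psi'-\frac{p_1}{p_0}\zeta'\Big\vert^2-\frac{\mfd_M}{p_0}\abs{\zeta'}^2,\qquad \mfd_M=p_1^2-p_0p_2 .
$$
The instability operator therefore has symbol ${\mathfrak a}-\mfd_M/p_0$, where ${\mathfrak a}$ is the Rayleigh-Taylor coefficient. For a wave of size $\eps$, the last term is of size $\eps^M\abs\xi$.

Our first result explains $\sharp1$: \emph{where $\mfd_M>0$, the equations are elliptic in space-time and the Cauchy problem has in general no solution}. Such data exist for every $M\geq2$.

Our second result explains $\sharp2$. A filter at frequency $K$ takes the place of capillarity, and the criterion reads
\begin{equation}\label{SCintro}
\Upsilon:=K(C_0\eps)^M\ll1,
\end{equation}
where $C_0$ does not depend on $M$ or $K$. \emph{Under this criterion, the filtered method is stable on the time scale $(\eps+\Upsilon)^{-1}$.}

\subsection{The equations}

We work on $\T^d=(\R/2\pi\Z)^d$, $d=1,2$, with unit gravity and a fixed depth $h\in(0,\infty]$. The Dirichlet-Neumann operator is
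$$
G[\zeta]\psi=(\partial_z\Phi-\nabla\zeta\cdot\nabla\Phi)_{\vert z=\zeta},
$$
where $\Phi$ is harmonic in $\{-h<z<\zeta\}$, equals $\psi$ at the surface, and satisfies a Neumann condition at the bottom (or has finite energy if $h=\infty$). We set
$$
B=\frac{G[\zeta]\psi+\nabla\zeta\cdot\nabla\psi}{1+\abs{\nabla\zeta}^2},\qquad V=\nabla\psi-B\nabla\zeta,\qquad \cK(\zeta,\psi)=\frac12(\psi,G[\zeta]\psi).
$$
With $u=(\zeta,\psi)$, the water waves equations are
\begin{equation}\label{WW}
\dt u=F(u):=\big(\partial_\psi\cK,\,-\zeta-\partial_\zeta\cK\big),
\end{equation}
where $\partial_\psi\cK=G[\zeta]\psi$ and $\partial_\zeta\cK=\frac12\abs{\nabla\psi}^2-\frac12(1+\abs{\nabla\zeta}^2)B^2$. As usual, $\zeta$ and $\psi$ have zero mean, and the equation for $\psi$ holds up to a function of time.

We denote by $[f]_n$ the Taylor polynomial at $u=0$, of total degree $n$, of a function $f$ of $u$. Write $G[\zeta]=\sum_kG_k[\zeta]$ with $G_k$ homogeneous of degree $k$, so that $G_0=\abs D\tanh(h\abs D)$. The truncated equations are
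\begin{equation}\tag{WW$_M$}\label{WWM}
\dt u=F_M(u):=[F]_M(u).
\end{equation}
They are obtained from \eqref{WW} by replacing $\cK$ by
$$
\cK_M=[\cK]_{M+1}=\frac12\sum_{k=0}^{M-1}(\psi,G_k[\zeta]\psi).
$$

We now define the filtered method. Fix an even function $\vartheta\in C^\infty(\R^d;[0,1])$, equal to $1$ for $\abs\xi\leq1/2$ and to $0$ for $\abs\xi\geq1$. For $K\geq1$, let $J=\vartheta(D/K)$. Let $E_K$ be the space of real trigonometric polynomials with frequencies in $\{0<\abs\xi\leq2K\}$, and $\Pi$ the orthogonal projector on it. The method is the following differential equation for $U=(\zeta,\psi)\in E_K^2$:
\begin{equation}\label{HOS}
\dt U=F_{M,K}(U):=\Pi\big((\partial_\psi\cK_M)(J\zeta,\psi),\,-\zeta-J(\partial_\zeta\cK_M)(J\zeta,\psi)\big).
\end{equation}
It is Hamiltonian, with Hamiltonian $H(U)=\frac12(\zeta,\zeta)+\cK_M(J\zeta,\psi)$. The idea of filtering $\zeta$ in the kinetic energy is taken from \cite{DM}.

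\subsection{Description of the results and organization of the paper}

Section \ref{sectprel} contains the preliminary results. The main one is that $G[\zeta]$ is a holomorphic function of $\zeta$ with values in pseudodifferential operators. Cauchy estimates then control all the truncations at once. Analyticity with values in bounded operators is classical \cite{CM,LannesBook,BMV}; we add to it the commutator argument of Beals \cite{Beals}.

Section \ref{sectsymb} is devoted to the symbolic analysis of \eqref{WWM}. We compute its principal symbol, show that the elliptic case occurs at every order, and prove a local paralinearization formula.

In Section \ref{sectquasi}, we write the linearization of \eqref{HOS} in terms of a filtered version of Alinhac's good unknown. We then build a symmetrizer that contains the instability operator, as in \cite{Lannes13}.

The two main theorems are stated and proved in Section \ref{sectmain}. The principle that ellipticity imposes a hidden regularity on the data is due to Lebeau and Kamotski-Lebeau \cite{Lebeau,KL} for vortex sheets, and to M\'etivier \cite{Metivier05} and Lerner-Morimoto-Xu \cite{LMX} for quasilinear systems. The passage from linear stability to convergence follows the argument of Strang \cite{Strang}. It was used for water waves by Beale, Hou and Lowengrub \cite{BHL}, in their study of a filtered boundary integral method.

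Section \ref{sectappl} gives the consequences for the numerical method.

\subsection{Basic notations}

- We write $\abs f_s$ for the $H^s(\T^d)$ norm of a function or of a pair of functions, $(\cdot,\cdot)$ for the $L^2$ scalar product, and $\Lambda=(1-\Delta)^{1/2}$.\\
- We write $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $A^*$ for the adjoint of $A$.\\
- A function is identified with the operator of multiplication by this function.\\
- Constants may depend on $d$, $h$ and $\vartheta$. They never depend on $K$ or $\eps$. They depend on $M$ only in Section \ref{sectsymb}, in Theorem \ref{theoill} and its proof, and in Corollaries \ref{cordiv} and \ref{corjust}.

\section{Preliminary results}\label{sectprel}

\subsection{Pseudodifferential and paradifferential operators}

The symbol of an operator $A$ on $\T^d$ is $a(x,\xi)=e^{-ix\cdot\xi}A(e^{ix\cdot\xi})$, $\xi\in\Z^d$. Let $\Psi^m_\nu$ be the Banach space of operators such that
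$$
\abs{\partial_x^\beta\Delta_\xi^\alpha a(x,\xi)}\leq C\langle\xi\rangle^{m-\abs\alpha}\qquad(\abs\alpha,\abs\beta\leq\nu),
$$
where $\Delta_\xi$ denotes finite differences, and let $\Psi^m=\bigcap_\nu\Psi^m_\nu$. We use the standard calculus \cite{RT}. Operators in $\Psi^m$ map $H^{r+m}$ to $H^r$. Orders add under composition and are preserved by taking adjoints. The commutator of two scalar operators gains one order. Each of these statements comes with an estimate involving finitely many seminorms. We write ``$A=O(\kappa)$ in $\Psi^m$'' if the $\Psi^m_\nu$ norm of $A$ is at most $C\kappa$, where $\nu$ is fixed large enough for the finitely many operations that follow. For instance,
\begin{equation}\label{orderJ}
J=O(K^m)\ \mbox{ in }\Psi^{-m}\qquad(m\geq0).
\end{equation}

We also use the paradifferential operators $T_a$, for symbols that are homogeneous and smooth in $\xi\neq0$, and $C^\rho$ in $x$. The following facts hold for all Sobolev indices $r$, on $\T^d$ as on $\R^d$ (see \cite{Bony,Metivier08}, and \cite[Section 2]{ABZ} for the last one).
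\begin{enumerate}
\item[(P1)] If $a$ and $b$ have degrees $m$ and $m'$, then $T_a$ maps $H^{r+m}$ to $H^r$, and $T_aT_b-T_{a\sharp b}$ has order $m+m'-\rho$. Here $a\sharp b=\sum_{\abs\alpha<\rho}\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b$.
\item[(P2)] If $r+\rho>0$, then $\abs{fg-T_fg-T_gf}_{r+\rho}\leq C\abs f_{C^\rho}\abs g_r$. If $\chi$ is a smooth function, $\chi-T_\chi$ is smoothing.
\item[(P3)] Let $\mu(t,x,\xi)$ have degree one, be $C^1$ in $x$ uniformly in $t\in[0,T]$, and satisfy $\Rea\mu\leq-c\abs\xi$ with $c>0$. Let $v$ be continuous in time with values in some Sobolev space. If $\dt v-T_\mu v\in L^2_tH^r$ and $v(0)\in H^{r+1/2}$, then $v\in C_tH^{r+1/2}\cap L^2_tH^{r+1}$.
\end{enumerate}

\subsection{A few results on the Dirichlet-Neumann operator}

Two classical facts will be used (see \cite{Lannes05,LannesBook,AM}). If $\zeta$ is smooth and real, $G[\zeta]$ is a symmetric classical pseudodifferential operator with principal symbol
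$$
\lambda(x,\xi)=\sqrt{(1+\abs{\nabla\zeta}^2)\abs\xi^2-(\nabla\zeta\cdot\xi)^2}.
$$
Its shape derivative is $dG[\zeta](\zeta')\psi=-G(B\zeta')-\nabla\cdot(V\zeta')$, where $G=G[\zeta]$.

Differentiating the expressions of $\partial_\zeta\cK$ and $\partial_\psi\cK$, we obtain the Hessian of $\cK$,
\begin{equation}\label{hess}
\cK''(u)\begin{pmatrix}\zeta'\\ \psi'\end{pmatrix}=
\begin{pmatrix}BG(B\zeta')+B(\nabla\cdot V)\zeta'-BG\psi'+V\cdot\nabla\psi'\\ -G(B\zeta')-\nabla\cdot(V\zeta')+G\psi'\end{pmatrix}.
\end{equation}
With $w=(\zeta',\psi')$ and $\phi=\psi'-B\zeta'$, an integration by parts gives
\begin{equation}\label{square}
(\cK''w,w)=(G\phi,\phi)+2(V\zeta',\nabla\phi)+((V\cdot\nabla B)\zeta',\zeta').
\end{equation}

The next proposition is proved in Appendix \ref{appholo}. For complex $\zeta$, $\abs{\nabla\zeta}^2$ stands for $\nabla\zeta\cdot\nabla\zeta$.

\begin{proposition}\label{propholo}
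For every $\nu\in\N$, there exist $s$ and $\delta>0$ such that $\zeta\mapsto G[\zeta]$ extends as a bounded holomorphic map on the complex ball $\{\abs\zeta_s<\delta\}$, with values in $\Psi^1_\nu$ and in ${\mathcal L}(H^{r+1},H^r)$ for all $\abs r\leq\nu$.
\end{proposition}

\begin{corollary}\label{corcauchy}
For every $\nu\in\N$, there exist $s$, $\delta>0$ and $C$ with the following property. Let $f$ be one of the maps
$$
u\mapsto F(u)\in H^\nu,\qquad u\mapsto(B,V)\in C^\nu,\qquad u\mapsto\cK''(u)\in(\Psi^1_\nu)^{2\times2}.
$$
Then $f$ is holomorphic and bounded on $\{\abs u_s<4\delta\}$. The polynomials $[f]_n$ and their first two differentials are bounded by $C$ on $\{\abs u_s\leq\delta\}$, for all $n$. If $\abs u_s,\abs{\dot u}_s\leq\eps\leq\delta$, the remainder $g=f-[f]_{n-1}$ satisfies
\begin{equation}\label{tail}
\Abs{g(u)}+\Abs{dg(u)\dot u}\leq C(\eps/\delta)^n\qquad(n\geq1).
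\end{equation}
\end{corollary}
\begin{proof}
Holomorphy follows from the proposition, used with a larger $\nu$, and from the formulas for $F$, $B$, $V$ and $\cK''$. The homogeneous part of degree $k$ of $f$ is then bounded by $C(\abs u_s/4\delta)^k$. Thus $[f]_n$ is bounded on $\{\abs u_s\leq2\delta\}$ uniformly in $n$, and $\Abs g\leq C(\eps/\delta)^n$ on $\{\abs u_s\leq2\eps\}$. The bounds on the differentials are Cauchy estimates.
\end{proof}

\section{Symbolic analysis of the truncated equations}\label{sectsymb}

In this section, $M\geq2$ is fixed and $u$ is not assumed to be small.

\subsection{The principal symbol}

\begin{definition}
An \emph{expression} is a map $u\mapsto E(u)$ obtained from $\zeta$, $\psi$ and the constants by finitely many linear combinations, products, and applications of $\partial_1,\dots,\partial_d$ and $G_0$.
\end{definition}

The components of $F_M$ are expressions. Indeed, let $L_{2j}=(-\Delta)^j$ and $L_{2j+1}=(-\Delta)^jG_0$. Expanding a harmonic function in $z$ gives the recursion of \cite{CS},
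$$
G_k[\zeta]\psi=-\nabla\cdot\Big(\frac{\zeta^k}{k!}\nabla L_{k-1}\psi\Big)-\sum_{j=1}^kG_{k-j}[\zeta]\Big(\frac{\zeta^j}{j!}L_j\psi\Big)\qquad(k\geq1),
$$
and the homogeneous parts of $B$, $V$ and $\partial_\zeta\cK$ are polynomials in $\nabla\zeta$, $\nabla\psi$ and the $G_k[\zeta]\psi$.

If $E$ is an expression, $dE(u)$ is a finite sum of compositions of $\partial_j$, $G_0$ and multiplications by expressions. For smooth $u$, it is therefore a classical pseudodifferential operator, with symbol $\sum_{j\leq m}\sigma_j[u]$ for some $m$. Each $\sigma_j[u]$ is a finite sum of terms $E'(u)(x)\,b(\xi)$, where $E'$ is an expression and $b$ is homogeneous of degree $j$. Any finite number of the $\sigma_j[u]$ depend continuously, in $C^\rho$, on $u\in H^s$ if $s$ is large enough. The recursion suggests that the order $m$ of $dF_M$ grows with $M$, but this is not the case.

\begin{proposition}\label{propsymb}
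Let $p_j=[\lambda B^j]_{M-1}$ $(j=0,1,2)$ and $W=[V]_{M-1}$. The terms of degree $j>1$ in the symbol of $dF_M(u)$ vanish, and the term of degree one is
\begin{equation}\label{defA}
A[u]=\begin{pmatrix}-p_1&p_0\\-p_2&p_1\end{pmatrix}-i(W\cdot\xi)\,{\rm Id}.
\end{equation}
Its eigenvalues are $\mu_\pm=-iW\cdot\xi\pm\sqrt{\mfd_M}$, where $\mfd_M[u]=p_1^2-p_0p_2$.
\end{proposition}
\begin{proof}
By density, we may assume that $u$ is smooth. We have
$$
dF_M(u)=\Omega\big(\diag(1,0)+[\cK'']_{M-1}(u)\big).
$$
By Corollary \ref{corcauchy} and homogeneity, each homogeneous part of $\cK''$ belongs to $\Psi^1_0$. This proves the first assertion.

Let $a_\tau$ be the symbol of $\cK''(\tau u)$, and fix $x$ and $\xi\in\Z^d\setminus\{0\}$. The functions $\tau\mapsto k^{-1}a_\tau(x,k\xi)$, $k\in\N^*$, are holomorphic and uniformly bounded on a disc centered at $0$. For real $\tau$, \eqref{hess} shows that they converge as $k\to\infty$ to the value at $\tau u$ of
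$$
\begin{pmatrix}\lambda B^2&-\lambda B+iV\cdot\xi\\-\lambda B-iV\cdot\xi&\lambda\end{pmatrix}.
$$
By Vitali's theorem, their Taylor coefficients at $\tau=0$ converge too. The principal symbol of each homogeneous part of $\cK''$ is therefore the corresponding homogeneous part of this matrix. This gives \eqref{defA} in rational directions, and in all directions by continuity.
\end{proof}

\subsection{The unstable set}

\begin{definition}
The \emph{unstable set} $\cU_M$ is the set of $u$ for which there exists $x_0\in\T^d$ such that $\mfd_M[u](x_0,\xi)>0$ for all $\xi\neq0$.
\end{definition}

This set is open in $H^s$ for $s$ large, and it is invariant under $\psi\mapsto c\psi$, $c\neq0$.

\begin{proposition}\label{propU}
(1) If $M=2,3,4$, then $\cU_M\cap C^\infty$ is dense in $C^\infty$.\\
(2) For every $M\geq2$, $\cU_M\cap C^\infty$ is dense in the energy space $L^2\times H^{1/2}$, and its closure in $C^\infty$ contains $0$.
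\end{proposition}
\begin{proof}
Let $B_k$ be the part of $B$ of degree $k$ in $\zeta$. In particular,
$$
B_0=G_0\psi,\qquad B_1=-G_0(\zeta G_0\psi)-\zeta\Delta\psi.
$$
Note also that $\lambda=\abs\xi+O(\abs{\nabla\zeta}^2)$. We use the fact that a nonzero continuous polynomial on a vector space vanishes on a nowhere dense set. Given $x_0$, we write $y$ for the first coordinate of $x-x_0$.

(1) We have $\mfd_2=\abs\xi^2B_0^2$, so that $u\in\cU_2$ as soon as $\psi\neq0$. Let $M=3,4$. Since $G_0\psi$ has zero mean, it vanishes at some $x_0$. On the vector space of smooth data such that $G_0\psi(x_0)=0$, we have $p_2(x_0,\cdot)=0$. At $x_0$, we thus get
$$
\mfd_3=\abs\xi^2B_1^2,\qquad\mfd_4=\abs\xi^2(B_1+B_2)^2.
$$
It is enough to check that $B_1(x_0)$ is not identically zero on this space, because $B_1$ and $B_2$ have different degrees. For $\zeta=\sin2y$ and $\psi=\sin y$, we find $B_1(x_0)=\frac12g_1(g_3-g_1)\neq0$, where $g_k=k\tanh(hk)$.

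(2) We may assume that $M\geq3$. Fix $x_0$, and let ${\mathcal Z}$ be the space of smooth data such that $\nabla\zeta(x_0)=0$. On ${\mathcal Z}$, we have at the point $x_0$ the identities $\lambda=\abs\xi$ and $B_n=G_n[\zeta]\psi$, and
\begin{equation}\label{dcrest}
\frac{\mfd_M}{\abs\xi^2}=\Big(\sum_{j\leq M-2}B_j\Big)^2-\sum_{i+j\leq M-3}B_iB_j=2B_0B_{M-2}+Q(B_1,\dots,B_{M-2})
\end{equation}
for some polynomial $Q$. Let $c_k=k^{-1}\cos(ky)$. For a real classical operator of order one, the value at $x_0$ of the image of $c_k$ tends, as $k\to\infty$, to the real part of the principal symbol at $(x_0,e_1)$. The principal symbols found in the proof of Proposition \ref{propsymb} thus give, on ${\mathcal Z}$ and for $n\geq1$,
\begin{equation}\label{limits}
\begin{gathered}
G_0c_k(x_0)\to1,\qquad G_n[\zeta]c_k(x_0)\to0,\\
\big(dG_n[\zeta](c_k)\psi\big)(x_0)\to-B_{n-1}(x_0).
\end{gathered}
\end{equation}
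Since $(c_k,0)\in{\mathcal Z}$, the last limit shows that if $B_n(x_0)$ vanishes identically on ${\mathcal Z}$, then so does $B_{n-1}(x_0)$. This is false for $B_0(x_0)$. Hence $B_{M-2}(x_0)\neq0$ on a dense subset of ${\mathcal Z}$.

Take now any smooth $u$, and let $x_0$ be a critical point of $\zeta$. After a small smooth perturbation in ${\mathcal Z}$, we have $B_{M-2}(x_0)\neq0$. Replace $\psi$ by $\psi+\theta c_k$. By \eqref{limits}, in the limit $k\to\infty$ this adds $\theta$ to $B_0(x_0)$ and leaves the other $B_j(x_0)$ unchanged. We choose $\theta$ so that \eqref{dcrest} becomes positive. Then $(\zeta,\psi+\theta c_k)\in\cU_M$ for large $k$, and $c_k\to0$ in $H^{1/2}$. This proves the density. For the last assertion, apply this construction to $u=0$ and multiply the resulting potential by a small constant.
\end{proof}

\subsection{A local paralinearization formula}

For $I=[0,T]$ and $\cO\subset\T^d$ open, let $\cX^r(\cO)=L^2(I;H^r_{loc}(\cO))$. In the next lemma, it is essential that $s$ does not depend on $r$.

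\begin{lemma}\label{lempara}
Let $E$ be an expression, $\nu\in\N$, and $\sigma_E=\sum_{j\geq-\nu}\sigma_j[u]$ the truncated symbol of $dE(u)$. There exists $s$ such that the following holds for all $r\geq s$. If $u\in L^\infty(I;H^s)\cap\cX^r(\cO)$, and if $\chi\in C_c^\infty(\cO)$ equals $1$ on an open set $\cO'$, then
$$
E(u)-T_{\sigma_E}(\chi u)\in\cX^{r+\nu}(\cO').
$$
\end{lemma}
\begin{proof}
We argue by induction on the construction of $E$, for all $\nu$ at once. At each step we take $s$ so large that the finitely many expressions involved belong to $L^\infty(I;C^\rho)$, with $\rho$ large compared with $\nu$ and with the orders of the operators. The result is clear for $\zeta$, $\psi$ and the constants, and it is stable under linear combinations.

Let $E=m(D)E_1$, with $m(D)=\partial_j$ or $G_0$. We use the result for $E_1$ and $\nu+1$. Since $m(D)$ is pseudolocal,
$$
E(u)-m(D)T_{\sigma_{E_1}}(\chi u)\in\cX^{r+\nu}(\cO').
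$$
By (P1), $m(D)T_{\sigma_{E_1}}-T_{\sigma_E}$ has order $-\nu$. This proves the result for $E$, because $\chi u\in L^2_tH^r$.

Let $E=E_1E_2$ and $f_i=E_i(u)$, so that $\sigma_E=f_1\sigma_{E_2}+f_2\sigma_{E_1}$. Let $\chi_1\in C_c^\infty(\cO')$ be equal to $1$ on an open set $\cO''$. By induction,
$$
\chi_1f_i-\chi_1T_{\sigma_{E_i}}(\chi u)\in L^2_tH^{r+\nu}.
$$
In particular $\chi_1f_i\in L^2_tH^{r-m}$, where $m$ bounds the orders of $dE_1$ and $dE_2$. By (P2) and then (P1), we have modulo $L^2_tH^{r+\nu}$
$$
\chi_1^2f_1f_2\equiv T_{\chi_1f_1}(\chi_1f_2)+T_{\chi_1f_2}(\chi_1f_1)\equiv T_{\chi_1^2\sigma_E}(\chi u)\equiv\chi_1^2T_{\sigma_E}(\chi u).
$$
This is the result on $\cO''$, which is any relatively compact open subset of $\cO'$.
\end{proof}

\section{Quasilinearization of the filtered equations}\label{sectquasi}

All the constants in this section are independent of $M$ and $K$. We consider a reference state $U=(\zeta,\psi)\in C^2([0,t_*];E_K^2)$, not necessarily a solution, such that
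\begin{equation}\label{refstate}
\abs{\dt^iU(t)}_s\leq\eps\leq\delta\qquad(i=0,1,2),
\end{equation}
where $s$ and $\delta$ are given by Corollary \ref{corcauchy} for a large $\nu$. We set $\Upsilon=K(\eps/\delta)^M$. The linearization of \eqref{HOS} at $U$, with a source $f=(f_1,f_2)\in E_K^2$, is
\begin{equation}\label{lin}
\dt w=dF_{M,K}(U)w+f=\Omega\Pi H''(U)w+f,\qquad w=(\zeta',\psi')\in E_K^2.
\end{equation}

\subsection{The filtered good unknown}

Here $G$, $B$, $V$ and $\cK''$ are evaluated at $(J\zeta,\psi)$. By Corollary \ref{corcauchy}, $G-G_0$ and $\dt G$ are $O(\eps)$ in $\Psi^1$. The functions $B$, $V$ and their first two time derivatives are $O(\eps)$ in $C^\nu$. The truncation error $\Theta=\cK''-\cK_M''=\cK''-[\cK'']_{M-1}$ satisfies, by \eqref{tail},
\begin{equation}\label{Theta}
\Theta,\ \dt\Theta=O\big((\eps/\delta)^M\big)\ \mbox{ in }\Psi^1.
\end{equation}

Let $B^\flat$ and $V^\flat$ be the functions obtained by applying $J$ to $B$ and $V$. Let $\Pi_0$ be the projector on functions with zero mean. We define the operators
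$$
\sB=\frac12\Pi_0(B^\flat\circ J+J\circ B^\flat)\Pi_0,\qquad X=\Pi_0J\circ(V^\flat\cdot\nabla),\qquad\sC=\sB-B\circ J.
$$
The operator $\sB$ is symmetric. The operators $\sB$, $X$ and $X^*$ map $E_K$ into itself; this is the reason for placing the Galerkin cutoff at $2K$. We have $X=O(\eps)$ in $\Psi^1$, and $\sB,\,X+X^*=O(\eps)$ in $\Psi^0$.

The functions $B-B^\flat$ and $V-V^\flat$ are $O(\eps/K)$ in $C^{\nu-1}$, the commutator $[J,B^\flat]$ gains one order, and $1-\Pi_0$ is smoothing. With \eqref{orderJ}, we get
\begin{equation}\label{orderC}
\sC,\ (V-V^\flat)\circ J=O(\eps)\ \mbox{ in }\Psi^{-1}.
\end{equation}
The time derivatives of all these operators, and also $\dt^2\sB$, obey the same bounds.

We say that a $2\times2$ matrix $R$ of operators is $O(\kappa)$ in ${\mathcal S}$ if $R_{11}=O(\kappa)$ in $\Psi^0$, $R_{12},R_{21}=O(\kappa)$ in $\Psi^{1/2}$, and $R_{22}=O(\kappa)$ in $\Psi^1$. It then defines a bilinear form of norm $O(\kappa)$ on $L^2\times H^{1/2}$.

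\begin{proposition}\label{propquasi}
Let $w$ solve \eqref{lin}, and set $\varphi=\psi'-\sB\zeta'$. Then $v=(\zeta',\varphi)\in E_K^2$ solves
\begin{equation}\label{quasi}
\dt v=\Omega\Pi Sv+Yv+\widetilde f,\qquad S=\diag(1,G_0)+R,
\end{equation}
with $Y=\diag(X^*,-X)$ and $\widetilde f=(f_1,f_2-\sB f_1)$. The matrix $R$ is symmetric, and $R,\,\dt R=O(\eps+\Upsilon)$ in ${\mathcal S}$.
\end{proposition}
\begin{proof}
Since $\sB$ is symmetric on $E_K$, the change of unknown is canonical. Substitution in \eqref{lin} gives $\dt v=\Omega\Pi\widetilde Sv+\widetilde f$, where $\widetilde S$ is the symmetric operator such that
$$
(\widetilde Sv,v)=(H''w,w)+((\dt\sB)\zeta',\zeta').
$$
Let $\sQ v=(J\zeta',\varphi+\sB\zeta')=(J\zeta',\psi')$. Then
$$
(H''w,w)=(\zeta',\zeta')+((\cK''-\Theta)\sQ v,\sQ v).
$$
We use \eqref{square}, in which $\phi=\psi'-BJ\zeta'=\varphi+\sC\zeta'$. This yields
$$
(\widetilde Sv,v)=(\zeta',\zeta')+(G_0\varphi,\varphi)+2(\zeta',X\varphi)+(R_0v,v)-(\sQ^*\Theta\sQ v,v),
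$$
where $R_0$ is the symmetric matrix defined by
\begin{align*}
(R_0v,v)={}&((G-G_0)\varphi,\varphi)+2(G\sC\zeta',\varphi)+(G\sC\zeta',\sC\zeta')\\
&+2((V-V^\flat)J\zeta',\nabla\varphi)+2(VJ\zeta',\nabla\sC\zeta')\\
&+((V\cdot\nabla B)J\zeta',J\zeta')+((\dt\sB)\zeta',\zeta').
\end{align*}
The term $2(\zeta',X\varphi)$ produces $Yv$ in \eqref{quasi}, and we set $R=R_0-\sQ^*\Theta\sQ$.

By \eqref{orderC}, $R_0$ and $\dt R_0$ are $O(\eps)$ in ${\mathcal S}$. By \eqref{orderJ}, the first column $(J,\sB)$ of $\sQ$ and its time derivative are $O(K^{1/2})$ in $\Psi^{-1/2}$. The second column is $(0,1)$. With \eqref{Theta}, we deduce that $\sQ^*\Theta\sQ$ and its time derivative are $O(\Upsilon)$ in ${\mathcal S}$.
\end{proof}

\begin{remark}
The entry $S_{11}$ plays the role of the instability operator of \cite{Lannes13}. It contains gravity and the filtered Kelvin-Helmholtz term. As a source in the equation for $\varphi\in H^{1/2}$, this term would cost $K^{3/2}$. Inside the symmetrizer, it costs $K$.
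\end{remark}

\subsection{Energy estimates}

\begin{proposition}\label{propEE}
For every $n\in\N$, there exist $s$, $\delta$, $c$, $C>0$ such that, if \eqref{refstate} holds and $\eps+\Upsilon\leq c$, the solution of \eqref{lin} with $w(0)=0$ satisfies
$$
\abs{w(t)}_n\leq Ce^{C(\eps+\Upsilon)t}\int_0^t\abs{f(t')}_{n+1}\,dt'.
$$
\end{proposition}
\begin{proof}
Let $\eta=\eps+\Upsilon$, and let $\Abs\cdot$ be the norm of $L^2\times H^{1/2}$. Set $v_n=\Lambda^nv$ and ${\mathcal E}=(Sv_n,v_n)$. Since $\varphi$ has zero mean and $R=O(\eta)$ in ${\mathcal S}$, the energy ${\mathcal E}$ is equivalent to $\Abs{v_n}^2$ if $c$ is small. We have
$$
\dt v_n=\Omega\Pi Sv_n+Yv_n+g,\qquad g=\Omega\Pi[\Lambda^n,R]v+[\Lambda^n,Y]v+\Lambda^n\widetilde f.
$$
The entries of $[\Lambda^n,R]\Lambda^{-n}$ are $O(\eta)$, with orders $-1$, $-1/2$ in the first row and $-1/2$, $0$ in the second. This matrix thus maps $L^2\times H^{1/2}$ to $H^{1/2}\times L^2$. The matrix $[\Lambda^n,Y]\Lambda^{-n}$ is diagonal and $O(\eps)$ in $\Psi^0$. Therefore
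$$
\Abs g\leq C\eta\Abs{v_n}+C\abs f_{n+1}.
$$
Because $(Sv_n,\Omega\Pi Sv_n)=(\Pi Sv_n,\Omega\Pi Sv_n)=0$, we get
$$
\frac{d{\mathcal E}}{dt}=((\dt R)v_n,v_n)+((SY+Y^*S)v_n,v_n)+2(Sv_n,g).
$$
Write $Y=-X\,{\rm Id}+Z$, with $Z=\diag(X+X^*,0)$. Then
$$
SY+Y^*S=[X,S]-(X+X^*)S+SZ+ZS,
$$
and this is $O(\eps)$ in ${\mathcal S}$ since $X$ is scalar. Hence
$$
\frac{d{\mathcal E}}{dt}\leq C\eta\,{\mathcal E}+C{\mathcal E}^{1/2}\abs f_{n+1}.
$$
We conclude with Gronwall's lemma and the inequality $\abs w_n\leq C\Abs{v_n}$.
\end{proof}

\section{Main results}\label{sectmain}

\subsection{Ill-posedness of the truncated equations}

\begin{theorem}\label{theoill}
Let $d=1,2$, $h\in(0,\infty]$ and $M\geq2$. There exists $s_0$ with the following property. Let ${\mathfrak S}$ be the set of data $u_0\in H^{s_0}$ for which \eqref{WWM} has a solution in $L^\infty(0,T;H^{s_0})$ for some $T>0$. Then ${\mathfrak S}\cap\cU_M\cap C^\infty$ is meagre in $C^\infty$, and ${\mathfrak S}\cap\cU_M\cap H^s$ is meagre in $H^s$ for every $s\geq s_0$.
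\end{theorem}

By Proposition \ref{propU} and Baire's theorem, there are thus, at every order, arbitrarily small smooth data for which no such solution exists. If $M=2,3,4$, this is the case for a generic smooth datum. No loss of derivatives can restore existence, since $s_0$ does not depend on $s$.

\subsection{The stability criterion and the existence of stable solutions}

\begin{theorem}\label{theostab}
Let $d=1,2$, $h\in(0,\infty]$, and let $n,r\geq1$ be integers. There exist $s$, $C_0$ and $c_0>0$ and, for every $T>0$, constants $K_0$ and $C$, such that the following holds. Let $u$ be a solution of the water waves equations \eqref{WW} on $[0,t_*]$, with $\sup_t\abs{u(t)}_s\leq\eps\leq c_0$. Let $M\geq2$ and $K\geq K_0$ satisfy the stability criterion
\begin{equation}\label{SC}
\Upsilon:=K(C_0\eps)^M\leq c_0,
\end{equation}
and assume that $(\eps+\Upsilon)t_*\leq T$. Then the solution $U$ of \eqref{HOS} with $U(0)=\Pi u(0)$ exists on $[0,t_*]$, and
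\begin{equation}\label{error}
\sup_{[0,t_*]}\abs{U-u}_n\leq C\big(\eps t_*(C_0\eps)^M+\eps K^{-r}\big).
\end{equation}
\end{theorem}

\begin{remark}
The structure is the same as in \cite{Lannes13}. The criterion \eqref{SC} gives stability over times of order one. The stronger condition $\Upsilon\lesssim\eps$ gives the nonlinear time scale $1/\eps$.
\end{remark}

\begin{remark}
We point out what is not proved here. For $M\geq5$, we do not know whether $\cU_M$ is dense in $C^\infty$. Theorem \ref{theostab} requires smallness in a high Sobolev norm, and does not treat aliasing, time discretization, or the method without the smooth filter $J$. Finally, Corollary \ref{cordiv} shows that some restriction on $K$ is necessary, but the optimality of \eqref{SC} rests only on the formal computation of the introduction.
\end{remark}

\subsection{Proof of Theorem \ref{theoill}}

We take $s_0$ large enough for Lemma \ref{lempara} to apply to $F_M$ with $\nu=0$. We also require that, for any solution $u\in L^\infty_tH^{s_0}$, the symbol $A[u]$ be Lipschitz in time with values in $C^1$. This is possible because $\dt u=F_M(u)$.

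\subsubsection{A hidden regularity of the data}

\begin{lemma}\label{lemhidden}
Let $s\in s_0+\frac12+\N$ and $u_0\in{\mathfrak S}\cap H^s$. Assume that $\mfd_M[u_0](x_0,\xi)>0$ for all $\xi\neq0$. Then
$$
T_{\sP_+}(\chi_1u_0)\in H^{s+1},
$$
where $\chi_1$ is some smooth function equal to $1$ near $x_0$, and $\sP_+$ is a symbol of degree zero, $C^1$ in $x$, which coincides near $x_0$ with the spectral projector of $A[u_0]$ associated with $\mu_+$.
\end{lemma}
\begin{proof}
Let $u$ be a solution. If $T$ and the ball $\cO$ centered at $x_0$ are small enough, we have $\mfd_M[u]\geq c\abs\xi^2$ on $[0,T]\times\cO$. Assume that $u\in\cX^r(\cO)$ for some $r\geq s_0$; this is true for $r=s_0$.

Let $\pi:\T^d\to\cO$ be a smooth map equal to the identity near $x_0$, and set $\widetilde A(t,x,\xi)=A[u](t,\pi(x),\xi)$. Let $\mu_\pm$ and $\sP_\pm$ now denote the eigenvalues and spectral projectors of $\widetilde A$. They are smooth in $\xi\neq0$ and have the same regularity as $A[u]$ in $(t,x)$. Moreover, $\pm\Rea\mu_\pm\geq\sqrt c\,\abs\xi$ everywhere.

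Let $\chi_1$ be equal to $1$ near $x_0$ and supported where $\pi$ is the identity. Let $\chi\in C_c^\infty(\cO)$ be equal to $1$ near the support of $\chi_1$. By Lemma \ref{lempara} and Proposition \ref{propsymb},
$$
\dt(\chi_1u)-\chi_1T_{A[u]}(\chi u)\in L^2_tH^r.
$$
By (P1) and (P2), $\chi_1T_{A[u]}-T_{\widetilde A}\,\chi_1$ has order zero. Since $\sP_\pm\widetilde A=\mu_\pm\sP_\pm$, the functions $v_\pm=T_{\sP_\pm}(\chi_1u)$ satisfy, by (P1) again,
$$
\dt v_\pm-T_{\mu_\pm}v_\pm\in L^2_tH^r,\qquad v_\pm\in L^2_tH^r.
$$
Let $\theta(t)$ be smooth, with $\theta=1$ on $[0,T/2]$ and $\theta(T)=0$. We apply (P3) to $\theta v_+$, backward in time, and obtain
\begin{equation}\label{gainplus}
v_+\in C([0,T/2];H^{r+1/2})\cap L^2(0,T/2;H^{r+1}).
\end{equation}
No assumption on $u_0$ has been used for this.

If $r+1/2\leq s$, then $v_-(0)\in H^{r+1/2}$, and (P3) gives $v_-\in L^2_tH^{r+1}$. Since $v_++v_--\chi_1u$ is smooth in $x$, we get $u\in\cX^{r+1}$ on a smaller ball and a smaller time interval. After finitely many steps, we reach $r=s+1/2$. We then use \eqref{gainplus} once more, at $t=0$.
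\end{proof}

\subsubsection{End of the proof}

For $m\geq1$, let ${\mathfrak S}_m$ be the set of data admitting a solution on $[0,1/m]$ bounded by $m$ in $H^{s_0}$. Then ${\mathfrak S}=\bigcup_m{\mathfrak S}_m$. Such solutions are uniformly Lipschitz in time with values in $L^2$. By Ascoli's theorem, any sequence of them has a subsequence converging in $C_tH^{s_0-1}$ to a solution with the same bound. Hence ${\mathfrak S}_m$ is closed in $H^{s_0}$.

It remains to show that ${\mathfrak S}_m\cap\cU_M$ has empty interior, in $C^\infty$ and in each $H^s$. If not, there exist a smooth $\overline u\in\cU_M$, an index $s$ and $\eta>0$ such that $\overline u+w\in{\mathfrak S}_m$ for all smooth $w$ with $\abs w_s<\eta$. Increasing $s$, we may assume that $s\in s_0+\frac12+\N$. Since ${\mathfrak S}_m$ is closed, the same holds for all $w\in H^s$ with $\abs w_s<\eta$.

Let $x_0$ be a point where $\mfd_M[\overline u]>0$. The projector of $A[\overline u](x_0,e_1)$ associated with $\mu_+$ has a nonzero entry, say in position $(i,j)$. Let the $j$-th component of $w$ be
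$$
w_j=\beta\sum_{k\geq1}k^{-1}4^{-ks}\cos(4^kx_1)\in H^s,
$$
and let the other component be zero. For small $\beta>0$, Lemma \ref{lemhidden} applies to $u_0=\overline u+w$, and $b=(\sP_+)_{ij}$ does not vanish at $(x_0,e_1)$. Since $\overline u$ is smooth, the lemma gives $T_b(\chi_1w_j)\in H^{s+1}$.

Take $\chi_2(x)\geq0$ supported near $x_0$, with $\chi_2(x_0)=1$. Take $\gamma(\xi)$ homogeneous of degree zero, supported in a small cone around $e_1$, with $\gamma(e_1)=1$. Applying $T_{\chi_2\gamma/b}$ and using (P1), we get $\gamma(D)(\chi_2w_j)\in H^{s+1}$. But the Fourier coefficient of this function at $4^ke_1$ is equivalent to a positive multiple of $k^{-1}4^{-ks}$. This is a contradiction, and the theorem is proved.\qed

\subsection{Proof of Theorem \ref{theostab}}

The consistency error is too large to be handled directly with inverse inequalities in the whole range \eqref{SC}. We first reduce it by a finite number of Newton steps.

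\subsubsection{Choice of the constants}

Write $F=L+\cN$, where $Lu=(G_0\psi,-\zeta)$. Then
$$
F_{M,K}(U)=LU+\Pi\diag(1,J)[\cN]_M(J\zeta,\psi).
$$
By Corollary \ref{corcauchy}, for every $m$ there exists $m^+\geq m$ such that, on a small ball of $H^{m^+}$ and uniformly in $M$ and $K$,
\begin{equation}\label{boundF}
\begin{gathered}
\abs{F_{M,K}(U)}_m\leq C\abs U_{m^+},\qquad\abs{dF_{M,K}(U)w}_m\leq C\abs w_{m^+},\\
\abs{d^2F_{M,K}(U)(w,w')}_m\leq C\abs w_{m^+}\abs{w'}_{m^+}.
\end{gathered}
\end{equation}
Let $\ell$ be the value of $m^+$ for $m=1$, and fix $k$ such that $2^k\geq2\ell+n+2$.

We choose indices $n_k<n_{k-1}<\dots<n_0<s$, in this order. The index $n_k$ is at least $n$, $\ell$, and the regularity required by Proposition \ref{propEE} for an estimate in $L^2$. Each of the following ones is large enough, given the previous one, for the finitely many applications of \eqref{boundF}, Corollary \ref{corcauchy} and Proposition \ref{propEE} made below. Let $\delta$ be the smallest of the radii that occur.

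Set $\kappa=(C_0\eps)^M+\eps K^{-r}$. Since $\kappa\leq(\Upsilon+\eps)/K$, we have
\begin{equation}\label{times}
t_*\kappa\leq T/K,\qquad t_*\eps\leq T.
\end{equation}
We construct $U_0,\dots,U_k\in C^2([0,t_*];E_K^2)$, all equal to $\Pi u(0)$ at $t=0$. With $f_j=F_{M,K}(U_j)-\dt U_j$, they will satisfy
\begin{equation}\label{induc}
\abs{\dt^iU_j}_{n_j}\leq A_j\eps\quad(i=0,1,2),\qquad\abs{f_j}_{n_j}\leq C\eps\kappa K^{1-2^j}.
\end{equation}
The constants $A_j\geq1$ will depend only on the indices, and not on $T$ or $C_0$. We can thus set $C_0=\max_jA_j/\delta$. If $c_0$ is small, \eqref{SC} and \eqref{induc} then allow us to apply Proposition \ref{propEE} at each $U_j$, and the exponential factor is bounded in terms of $T$. From now on, $C$ may depend on $T$.

\subsubsection{Consistency}

Let $U_0=\Pi u$. The first bound in \eqref{induc} follows from $\dt u=F(u)$ and $\dt^2u=dF(u)F(u)$. With $u^K=(J\zeta,\Pi\psi)$, we have
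\begin{align*}
f_0={}&\Pi\diag(1,J)\big(([\cN]_M-\cN)(u^K)+\cN(u^K)-\cN(u)\big)\\
&+\Pi\diag(0,J-1)\cN(u).
\end{align*}
By \eqref{tail}, the term involving $[\cN]_M-\cN$ is $O((\eps/\delta)^{M+1})$. The others are $O(\eps^2K^{-r})$, because $\cN$ vanishes to second order at $0$ and $\abs{u-u^K}_{s-r}\leq C\eps K^{-r}$. This proves \eqref{induc} for $j=0$.

\subsubsection{The Newton steps}

Assume \eqref{induc} for some $j<k$. Let $w_j$ solve \eqref{lin} at $U_j$, with source $f_j$ and $w_j(0)=0$, and set $U_{j+1}=U_j+w_j$. Let $m$ be an index that is large compared with $n_{j+1}$ and small compared with $n_j$. By Proposition \ref{propEE} and \eqref{times},
\begin{equation}\label{wj}
\abs{w_j}_m\leq Ct_*\eps\kappa K^{1-2^j}\leq C\eps K^{-2^j}.
\end{equation}
This is at most $\eps$ if $K\geq K_0$. We have
\begin{align*}
\dt U_{j+1}&=F_{M,K}(U_j)+dF_{M,K}(U_j)w_j,\\
\dt^2U_{j+1}&=dF_{M,K}(U_j)\dt U_{j+1}+d^2F_{M,K}(U_j)(\dt U_j,w_j).
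\end{align*}
With \eqref{boundF} and $\abs{w_j}_m\leq\eps$, this gives the first bound in \eqref{induc} for $j+1$, with $A_{j+1}$ independent of $T$ and $C_0$. Next,
$$
f_{j+1}=F_{M,K}(U_j+w_j)-F_{M,K}(U_j)-dF_{M,K}(U_j)w_j.
$$
By \eqref{boundF}, \eqref{wj} and \eqref{times},
$$
\abs{f_{j+1}}_{n_{j+1}}\leq C\eps\kappa\,(t_*\eps)(t_*\kappa)K^{2-2^{j+1}}\leq C\eps\kappa K^{1-2^{j+1}}.
$$
This completes the induction.

\subsubsection{Construction of the exact solution}

Let $U$ be the maximal solution of \eqref{HOS}, and $w=U-U_k$. It solves \eqref{lin} at $U_k$, with source $f_k$ plus a quadratic remainder. As long as $\abs w_\ell\leq\eps$, this remainder is bounded in $H^1$ by $C\abs w_\ell^2\leq CK^{2\ell}\abs w_0^2$. Proposition \ref{propEE} gives
$$
\abs{w(t)}_0\leq\rho+Ct_*K^{2\ell}\sup_{[0,t]}\abs w_0^2,\qquad\rho=Ct_*\eps\kappa K^{1-2^k}.
$$
By \eqref{times}, we have
$$
t_*K^{2\ell}\rho\leq CK^{2\ell-2^k},\qquad K^\ell\rho\leq C\eps K^{\ell-2^k}.
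$$
For $K\geq K_0$, the first quantity is small, and the second is small compared with $\eps$. By continuity, $U$ exists on $[0,t_*]$ and $\abs w_0\leq2\rho$. Hence $\abs w_n\leq CK^n\rho\leq Ct_*\eps\kappa$. Adding \eqref{wj} for $j<k$, and the bound $\abs{u-\Pi u}_n\leq C\eps K^{-r}$, we obtain \eqref{error}.\qed

\section{Applications}\label{sectappl}

We denote by $U_{M,K}$ the solution of \eqref{HOS} with initial value $\Pi u_0$.

\subsection{Divergence at a fixed order}

\begin{corollary}\label{cordiv}
Let $M\geq2$. For a generic $u_0\in\cU_M\cap C^\infty$, and for every $T>0$,
$$
\sup_{[0,T]}\abs{U_{M,K}}_{s_0}\to\infty\qquad\mbox{as }K\to\infty.
$$
The supremum is understood to be infinite if $U_{M,K}$ blows up before $T$. The same holds for the plain Galerkin method, in which $J$ is replaced by the identity.
\end{corollary}
\begin{proof}
Otherwise, a subsequence is bounded in $L^\infty(0,T;H^{s_0})$ and uniformly Lipschitz in time with values in $L^2$. A further subsequence converges in $C_tH^{s_0-1}$. Since $J$ and $\Pi$ tend strongly to the identity on functions with zero mean, the limit solves \eqref{WWM}. Thus $u_0\in{\mathfrak S}$, and we conclude with Theorem \ref{theoill}.
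\end{proof}

This is $\sharp1$. It concerns arbitrarily small smooth data, although the water waves equations are well-posed for such data.

\subsection{Convergence of the high-order spectral method}

The remedy is to raise the order with the resolution, and a logarithmic increase is enough.

\begin{corollary}\label{corconv}
Let $n\geq1$ and $r\geq2$. There exist $s$ and $\eps_0>0$ such that the following holds. If $u$ solves \eqref{WW} on a bounded interval $[0,t_*]$, with $u(0)=u_0$ and $\sup_t\abs{u(t)}_s\leq\eps_0$, then there exist $K_0$ and $C$ such that
$$
\sup_{[0,t_*]}\abs{U_{M,K}-u}_n\leq CK^{-r}\qquad\mbox{for all }K\geq K_0\mbox{ and }M\geq r\log_2K.
$$
\end{corollary}
\begin{proof}
Take $\eps=\eps_0=\min(c_0,1/(2C_0))$ in Theorem \ref{theostab}. Then $(C_0\eps)^M\leq K^{-r}$ and $\Upsilon\leq K^{1-r}$. The criterion holds for large $K$, and we can take $T=(\eps_0+1)t_*$.
\end{proof}

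\subsection{Full justification of the filtered models at any order}

We finally keep $M$ fixed and let the amplitude go to zero. This is $\sharp2$, and it extends to every order the justification given in \cite{DM} for $M=2$.

\begin{corollary}\label{corjust}
Let $M\geq2$, $n,r\geq1$ and $T>0$. There exist $s$, $\eps_0>0$ and $C$ such that the following holds for $\eps\leq\eps_0$. If $u$ solves \eqref{WW} on $[0,T/\eps]$, with $u(0)=u_0$ and $\sup_t\abs{u(t)}_s\leq\eps$, and if
$$
\eps^{-(M-1)/r}\leq K\leq\eps^{-(M-1)},
$$
then $U_{M,K}$ exists on $[0,T/\eps]$ and $\sup_{[0,T/\eps]}\abs{U_{M,K}-u}_n\leq C\eps^M$.
\end{corollary}
\begin{proof}
We have $\Upsilon\leq C_0^M\eps$ and $\eps K^{-r}\leq\eps^M$, and $K\geq K_0$ if $\eps_0$ is small. We apply Theorem \ref{theostab} with $T$ replaced by $(1+C_0^M)T$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{propholo}}\label{appholo}

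\subsection{A formula for $G[\zeta]$}

Let $h_0=\min(h,1)$, $\Sigma=\T^d\times(-h_0,0)$ and $\sigma=(1+y/h_0)\zeta$. For small real $\zeta$, the change of variable $z=y+\sigma$ maps $\Sigma$ onto the part of the fluid above $z=-h_0$. The rest of the fluid contributes to the Dirichlet integral through the multiplier $G_-=\abs D\tanh((h-h_0)\abs D)$. The Dirichlet form becomes
$$
{\mathfrak q}(\Phi,v)=\int_\Sigma P\nabla_{x,y}\Phi\cdot\nabla_{x,y}v+\int_{y=-h_0}(G_-\Phi)\,v,
$$
with the symmetric matrix
$$
P=\begin{pmatrix}(1+\partial_y\sigma){\rm Id}&-\nabla\sigma\\-\nabla\sigma^T&\dfrac{1+\abs{\nabla\sigma}^2}{1+\partial_y\sigma}\end{pmatrix}.
$$
This bilinear form is defined and holomorphic for small complex $\zeta$.

Let $\cH^r=\Lambda^{-r}H^1(\Sigma)$, where $\Lambda$ acts on $x$, and let $\cH_0^r$ be the subspace of functions vanishing at $y=0$. Below, $r$ ranges in a bounded interval and the number of commutators is bounded, both in terms of $\nu$. The index $s$ is then taken large, and $\delta$ small.

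The form ${\mathfrak q}$ defines an operator ${\mathsf L}:\cH^r\to(\cH^{-r})'$ and, by restriction, ${\mathsf L}_0:\cH_0^r\to(\cH_0^{-r})'$. For $\zeta=0$, ${\mathsf L}_0$ commutes with $\Lambda$, and it is invertible by the Lax-Milgram theorem. By a Neumann series, ${\mathsf L}_0^{-1}$ is therefore bounded and holomorphic on $\{\abs\zeta_s<\delta\}$. The extension operator ${\mathsf E}=e^{y\Lambda}$ maps $H^{r+1/2}$ to $\cH^r$. The harmonic extension of $\psi$ is $\Phi={\mathsf E}\psi-{\mathsf L}_0^{-1}{\mathsf L}{\mathsf E}\psi$, and $(G\psi,\widetilde\psi)={\mathfrak q}(\Phi,{\mathsf E}\widetilde\psi)$. Thus
\begin{equation}\label{schur}
G[\zeta]={\mathsf E}^*{\mathsf L}{\mathsf E}-{\mathsf E}^*{\mathsf L}{\mathsf L}_0^{-1}{\mathsf L}{\mathsf E}.
\end{equation}
This defines a bounded holomorphic extension with values in ${\mathcal L}(H^{r+1/2},H^{r-1/2})$.

\subsection{Commutators and symbol estimates}

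Consider an iterated commutator with some of the $\partial_j$, and with $l$ of the functions $e^{ix_j}$. We claim that for each factor in \eqref{schur}, it is bounded and holomorphic in $\zeta$, and gains $l$ horizontal derivatives compared with the factor itself.

For ${\mathsf E}$ and ${\mathsf E}^*$, this follows from
$$
\abs{\Delta_\xi^\alpha\partial_y^ie^{y\langle\xi\rangle}}\leq C\langle\xi\rangle^{i-\abs\alpha}e^{y\langle\xi\rangle/2}\qquad(i=0,1).
$$
For ${\mathsf L}$ and ${\mathsf L}_0$, a commutator with $\partial_j$ differentiates $P$. For a function $f(x)$, the interior part of ${\mathfrak q}(f\Phi,v)-{\mathfrak q}(\Phi,fv)$ is
$$
\int_\Sigma P\nabla_{x,y}f\cdot(\Phi\nabla_{x,y}v-v\nabla_{x,y}\Phi),
$$
which is continuous on $\cH^r\times\cH^{-r-1}$. A second commutator of this kind removes the remaining derivative, and a third one gives zero. The boundary part has the required property because $G_-\in\Psi^1$. For ${\mathsf L}_0^{-1}$, we use repeatedly the identity $[Z,{\mathsf L}_0^{-1}]=-{\mathsf L}_0^{-1}[Z,{\mathsf L}_0]{\mathsf L}_0^{-1}$. This proves the claim.

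By the Leibniz rule, the corresponding commutator of $G[\zeta]$ is bounded and holomorphic with values in ${\mathcal L}(H^{1-l},L^2)$. Let $a$ be the symbol of $G[\zeta]$. Then $\partial_x^\beta\Delta_\xi^\alpha a$ is the symbol of a linear combination of such commutators with $l=\abs\alpha$, multiplied by $e^{-i\alpha\cdot x}$. Applying them to $e^{ix\cdot\xi}$, we get
$$
\abs{\partial_x^\beta\Delta_\xi^\alpha a(\cdot,\xi)}_0\leq C\langle\xi\rangle^{1-\abs\alpha}\qquad(\abs\alpha\leq\nu,\ \abs\beta\leq\nu+2).
$$
The embedding $H^2(\T^d)\subset L^\infty(\T^d)$ gives the bound and the holomorphy in $\Psi^1_\nu$.\qed

\end{document}
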